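\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\makeatletter
\let\c@equation\c@theorem
\makeatother
\renewcommand{\theequation}{\thetheorem}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\ab}{\mathfrak{a}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HC}{\mathscr{C}}
\newcommand{\Po}{\mathcal{P}}
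\newcommand{\bA}{\mathbf{A}}
\newcommand{\cfunc}{\mathbf{c}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\br}[1]{\langle #1\rangle}

\title[Complete Symbols on Noncompact Symmetric Spaces]{Complete Symbols of Arbitrary Pseudodifferential Operators on Noncompact Symmetric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the Hörmander pseudodifferential operators on a noncompact symmetric space $G/K$, in every rank and with no equivariance assumption, by their complete symbols with respect to the Helgason-Fourier transform. A properly-supported operator is pseudodifferential exactly when its action on plane waves obeys the ordinary symbol estimates. Zelditch's quantization is a bijection from the symbols satisfying Helgason's symmetry condition onto the pseudodifferential operators whose kernels are Harish-Chandra Schwartz functions away from the diagonal. Without the symmetry condition, the quantization always gives pseudodifferential operators only in rank one.
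\end{abstract}

\maketitle

\section{Introduction}

In the calculus of Kohn and Nirenberg \cite{KN}, a pseudodifferential operator (PSDO) on $\R^n$ can be recognized from its action on plane waves. A properly-supported operator $T$ is pseudodifferential of order $r$ if and only if $e^{-ix\cdot\xi}\,T(e^{ix\cdot \xi})$ satisfies the symbol estimates of order $r$, and $T$ is recovered from this function by Fourier inversion. A general manifold has no plane waves, and only the principal symbol is canonical there. Hans \cite{Hans} asks whether, on a homogeneous space, representation theory restores a complete symbol for Hörmander PSDOs.

For compact groups this is well understood; see Ruzhansky, Turunen and Wirth \cite{RTW} and Fischer \cite{Fischer}. On a noncompact symmetric space $X=G/K$, DeBello and Higson \cite{DH} describe the $C^*$-completion of the $G$-equivariant operators of order zero in real rank one, and Hans characterizes the scalar $G$-equivariant PSDOs in every rank by their spherical transforms. Equivariance is a strong restriction: these scalar operators commute with one another, and they include no vector field and no non-constant potential. Here we answer the question for \emph{all} operators on $X$.

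The candidate for the symbol has long been known. The spherical principal series provides plane waves $e_{\lambda,b}$ on $X$, indexed by $(\lambda,b)\in\ab^*\times K/M$, and a Fourier transform $f\mapsto\widetilde f$. One puts
\begin{gather*}
a_T(x,\lambda,b)=e_{\lambda,b}(x)^{-1}\,(Te_{\lambda,b})(x),\\
\Op(a)f(x)=\frac1{|W|}\int_{\ab^*}\int_{K/M}a(x,\lambda,b)\,e_{\lambda,b}(x)\,\widetilde f(-\lambda,b)\,db\,|\cfunc(\lambda)|^{-2}d\lambda .
\end{gather*}
Zelditch \cite{Zelditch} developed this calculus on the hyperbolic plane, where it remains a working tool \cite{GH,CLT}. Schröder \cite{Schroder} extended parts of it to symmetric spaces, with some results restricted to rank one; see also \cite{HS}. In higher rank, Anantharaman and Silberman \cite{AS} use a semiclassical version in the study of quantum limits, and Hansen, Hilgert and Schröder \cite[Lemma 6.3]{HHS} attach a symbol of this kind to a semiclassical PSDO.

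To our knowledge, no characterization of the Hörmander class by these symbols was available in rank two or more. The difficulty lies at the walls of the Weyl chambers. The variables $(\lambda,b)$ are polar coordinates on a cotangent space. They degenerate along the walls, and in higher rank the walls reach infinity. A function that is smooth in polar coordinates need not define even a continuous function of the covector, and the Plancherel density need not be a symbol. Nevertheless, the Euclidean criterion holds without change.

\begin{theorem*}
A properly-supported continuous operator $T$ on $C^\infty(X)$ is a Hörmander PSDO of order $r$ if and only if
$$|\partial_\lambda^\gamma D\,a_T(x,\lambda,b)|\lesssim_{\gamma,D}\br{\lambda}^{r-|\gamma|}\qquad(\lambda\in\ab^*),$$
locally uniformly in $x$, for all $\gamma$ and all differential operators $D$ on $X\times K/M$. If $G$ is linear, the same holds for operators between homogeneous vector bundles.
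\end{theorem*}

We also determine which functions occur as symbols when proper support is replaced by rapid decay. The only constraint is the Weyl group symmetry that every Helgason-Fourier transform satisfies.

\begin{theorem*}
The map $\Op$ is a bijection from the functions satisfying the above estimates and Helgason's symmetry condition onto the Hörmander PSDOs of order $r$ whose kernels are Harish-Chandra Schwartz functions away from the diagonal. Its inverse is $T\mapsto a_T$.
\end{theorem*}

The precise statements are Theorems \ref{thm-bijection}, \ref{thm-test} and \ref{thm-bundles}. The characterization in \cite{Hans} is the case of symbols that depend on $\lambda$ alone. The correspondence commutes with the action of $G$, so it passes to locally symmetric spaces. It matches classical operators with classical symbols, and it has a composition formula that is uniform across the walls (Section \ref{sec-calculus}). The symmetry condition is essential: in every rank greater than one there are symbols, even independent of $\lambda$, whose quantizations are not PSDOs of order zero (Theorem \ref{thm-walls}).

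Both theorems rest on a statement about a single kernel, Theorem \ref{thm-kernel}. Its proof has two main ingredients. The first is an exact formula for the product of a plane wave with a matrix coefficient of a finite-dimensional representation. It turns multiplication on $X$ into a difference-differential operator in $(\lambda,b)$ with rational coefficients, and a count of degrees shows that this operator lowers the order of holomorphic symbols. Defining difference operators through matrix coefficients is an idea from the compact theory \cite{RTW,Fischer}, and splitting a tensor product by means of the Casimir element goes back to Kostant and Zuckerman \cite{Kostant,Zuckerman}. The second ingredient makes a symmetric symbol holomorphic on a tube of any prescribed width, at the cost of a Schwartz error and without losing the symmetry. It combines intertwining operators with the Nullstellensatz. A related use of intertwining operators to construct Fourier transforms appears in \cite{GKKS}.

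We do not treat homogeneous spaces other than $G/K$, and for vector bundles we treat only properly-supported operators.

\section{Analysis on Noncompact Symmetric Spaces}

This section fixes notation and records the facts from harmonic analysis that we use. General references are \cite{Helgason} and \cite{Knapp}.

\subsection{Structure theory and plane waves}

Let $G$ be a connected noncompact semisimple Lie group with finite center, $K$ a maximal compact subgroup, $X=G/K$, $o=eK$ and $n=\dim X$. Let $\g=\kk\oplus\p$ be the Cartan decomposition, with involution $\theta$, and let $G=NAK$ be an Iwasawa decomposition with $A=\exp\ab$. We write $\Sigma^+$, $m_\alpha$, $\rho$, $W$ and $M$ for the positive roots, their multiplicities, their half sum, the Weyl group and $Z_K(\ab)$. The Killing form gives the metric on $X$ and identifies $\ab^*$ with $\ab\subset\p$; its complex bilinear extension is $\br{\cdot,\cdot}$. Put $|x|=d(o,x)$, $|g|=|g\cdot o|$ and $\br\lambda=(1+|\lambda|^2)^{1/2}$. The inverse of $Y\mapsto\exp(Y)\cdot o$ is $\log:X\to\p$.

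The group acts on functions by $(g\cdot f)(x)=f(g^{-1}x)$, and $D\cdot f$ denotes the derived action of $D\in U(\g)$. As usual, $f(D_1;g;D_2)$ denotes derivatives on the left and on the right of a function on $G$.

Define $\bA:X\to\ab$ by $x\in N\exp(\bA(x))\cdot o$. This map is a submersion, $|\bA(x)|\le|x|$, and its differential at $o$ is the orthogonal projection $\p\to\ab$. The \emph{plane waves} are
$$E_\mu(x)=e^{\mu(\bA(x))}\quad(\mu\in\ab_\C^*),\qquad e_{\lambda,k}=k\cdot E_{i\lambda+\rho}\quad(k\in K).$$
The function $E_\mu$ is $MN$-invariant.

\subsection{The Helgason-Fourier transform}

The transform of a function or distribution $u$ is $\widetilde u(\lambda,k)=\br{u,e_{\lambda,k}}$, where the pairing is bilinear. With $d\varpi(\lambda)=|W|^{-1}|\cfunc(\lambda)|^{-2}d\lambda$, the Plancherel and Parseval formulas read
\begin{equation}\label{eqn-parseval}
\|u\|_2^2=\iint|\widetilde u|^2\,dk\,d\varpi,\qquad \br{u,f}=\iint\widetilde u(\lambda,k)\,\widetilde f(-\lambda,k)\,dk\,d\varpi(\lambda).
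\end{equation}
The second holds for $f\in C_c^\infty(X)$ and $u\in L^2(X)+\mathcal E'(X)$. The Gindikin-Karpelevich formula gives $|\cfunc(\lambda)|^{-2}\lesssim\br\lambda^{n-\dim\ab}$.

The \emph{Poisson transform} $\Po_\lambda\phi=\int_K\phi(k)\,e_{-\lambda,k}\,dk$ is injective on $L^2(K/M)$ for every real $\lambda$. A function $F$ on $\ab^*\times K/M$ is called \emph{symmetric} if it satisfies Helgason's condition
\begin{equation}\label{eqn-symmetry}
\Po_{w\lambda}F(w\lambda,\cdot)=\Po_\lambda F(\lambda,\cdot)\qquad(w\in W,\ \lambda\in\ab^*).
\end{equation}
Transforms are symmetric, because $\int_Ke_{\lambda,k}(y)e_{-\lambda,k}(x)\,dk$ equals the spherical function $\varphi_\lambda(x^{-1}y)$.

\begin{definition}
Let $S^r$ be the Fréchet space of smooth functions on $\ab^*\times K$ such that
$$|\partial_\lambda^\gamma F(\lambda,k;D)|\lesssim_{\gamma,D}\br\lambda^{r-|\gamma|}\qquad\text{for all }\gamma\text{ and all }D\in U(\kk).$$
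For $L>0$, let $S^r_L$ be the space of functions that are holomorphic in $\lambda$ on the tube $|\Im\lambda|<L$ and satisfy the same estimates there. The intersections over all $r$ are $S^{-\infty}$ and $S_L^{-\infty}$. The right $M$-invariant symmetric elements of $S^r$ form the closed subspace $S^r_\sym$.
\end{definition}

\subsection{The Harish-Chandra Schwartz spaces}

For $0<p\le2$, the space $\HC^p(X)$ consists of the smooth functions for which all the seminorms
$$\sup_{g\in G}\,(1+|g|)^j\,\varphi_0(g)^{-2/p}\,|u(D_1;g;D_2)|$$
are finite. We put $\HC(X)=\HC^2(X)$, and recall that $e^{-|\rho||g|}\le\varphi_0(g)\lesssim e^{-c|g|}$ for some $c>0$.

\begin{theorem}[Eguchi \cite{Eguchi}]\label{thm-eguchi}
The Helgason-Fourier transform is a topological isomorphism of $\HC(X)$ onto $S^{-\infty}_\sym$. For $0<p<2$, it maps $\HC^p(X)$ onto the symmetric functions that extend holomorphically to the interior of the tube $\ab^*+i(2/p-1)\operatorname{Conv}(W\rho)$ and decrease rapidly there with all their derivatives.
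\end{theorem}

\subsection{Intertwining operators}

For $w\in W$, let $J_w(\lambda)$ be the standard intertwining operator between the spherical principal series with parameters $\lambda$ and $w\lambda$, normalized to fix the constant function on $K/M$. It is meromorphic in $\lambda$ and commutes with left translation by $K$. For real $\lambda$ it is unitary, and
\begin{equation}\label{eqn-intertwine}
\Po_{w\lambda}\,J_w(\lambda)=\Po_\lambda .
\end{equation}
Since $\Po_{w\lambda}$ is injective, $F$ is symmetric if and only if $F(w\lambda)=J_w(\lambda)F(\lambda)$ for all $w$ and all real $\lambda$. We need the following consequence of the standard theory.

\begin{lemma}\label{lem-intertwiners}
For each $L>0$ there are an integer $d$ and a polynomial $P$, which is a product of factors $\br{\lambda,\alpha}-z$ with $\alpha\in\Sigma^+$ and $\Im z>0$, such that every $P(\lambda)J_w(\lambda)$ is holomorphic for $|\Im\lambda|<L$ and satisfies there
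$$\|P(\lambda)J_w(\lambda)\phi\|_{C^j}\lesssim_j\br\lambda^d\,\|\phi\|_{C^{j+d}}\qquad(j\ge0).$$
\end{lemma}

\begin{proof}
A reduced expression for $w$ factors $J_w(\lambda)$ into operators coming from subgroups of real rank one \cite[Chapter VII]{Knapp}. Each factor is a right convolution on $K$ and depends only on one variable $\zeta=\br{\lambda,\alpha}$, with $\alpha\in\Sigma^+$. It has the form $\cfunc_\alpha(\zeta)^{-1}I(\zeta)$, where the intertwining integral $I(\zeta)$ is holomorphic for $\Im\zeta<0$ and uniformly bounded on $C^0$ for $\Im\zeta\le-1$.

By Vogan and Wallach \cite[Theorem 1.5]{VW}, $b(\zeta)I(\zeta)=I(\zeta-ic)D(\zeta)$, where $c>0$, $b$ is a nonzero polynomial, and $D(\zeta)$ is a differential operator depending polynomially on $\zeta$. Hence in any horizontal strip $I(\zeta)$ has finitely many poles, and once these are cleared it has bounded order and polynomial growth. The quotient of Gamma functions $\cfunc_\alpha(\zeta)^{-1}$ is holomorphic for $\Im\zeta\le0$, and it too has finitely many poles and polynomial growth in each strip. The product has no real pole, because it is unitary on the real axis. This gives the case $j=0$, and the other cases follow from left $K$-invariance.
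\end{proof}

\section{Pseudodifferential Operators (PSDOs)}

We describe Hörmander PSDOs through their kernels. The general facts quoted here can be found in \cite[Sections 18.1 and 18.2]{Hormander}. All symbols are of type $(1,0)$.

\subsection{Distributions conormal to a point}

Let $I_c^r$ be the space of compactly supported distributions $u$ on $X$ whose Euclidean transform
$$\sigma_u(\xi)=\br{u,e^{i\br{\xi,\log(\cdot)}}}\qquad(\xi\in\p)$$
is a symbol of order $r$ on $\p$. Estimates in $I^r_c$ always refer to the seminorms of $\sigma_u$, with supports in a fixed compact set. These distributions are smooth away from $o$. Any other coordinate system centered at $o$ defines the same space. Multiplication by a smooth function vanishing to order $j$ at $o$ maps $I^r_c$ into $I_c^{r-j}$, continuously in both factors.

\begin{lemma}\label{lem-oscillatory}
Let $u\in I^r_c$. Let $\phi$ range over a bounded set of real smooth functions with $|d\phi|\ge c>0$ on a fixed neighborhood of $\operatorname{supp}u$. Then $|\br{u,e^{iR\phi}}|\lesssim R^r$ for $R\ge1$.
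\end{lemma}

\begin{proof}
Work on $\p$, insert a cut-off $\chi$ equal to $1$ near $\operatorname{supp}u$, and apply Parseval's formula. Outside an annulus $|\xi|\asymp R$, integration by parts shows that the Fourier transform of $\chi e^{iR\phi}$ is $O((R+|\xi|)^{-j})$ for every $j$. The part of $\sigma_u$ smoothly localized to that annulus is the transform of a function with $L^1$-norm $O(R^r)$.
\end{proof}

\begin{definition}
Fix a $K$-invariant $\chi\in C_c^\infty(X)$ equal to $1$ near $o$. Let $I^r(X)$ be the Fréchet space of distributions $u$ with $\chi u\in I^r_c$ and $(1-\chi)u\in\HC(X)$. It does not depend on $\chi$.
\end{definition}

\subsection{The kernel family of an operator}

A continuous operator $T:C_c^\infty(X)\to C^\infty(X)$ is determined by its \emph{kernel family} $(u_g)_{g\in G}$, defined by
$$\br{u_g,f}=\big(T(g\cdot f)\big)(g\cdot o).$$
In terms of the Schwartz kernel, $u_g(y)=\mathcal K(g\cdot o,g\cdot y)$. The family is smooth in $g$ and satisfies $u_{gk}=k^{-1}\cdot u_g$ for $k\in K$. It is constant exactly when $T$ is equivariant.

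The Hörmander PSDOs are the operators whose kernels are conormal to the diagonal. Thus $T$ is a Hörmander PSDO of order $r$ if and only if $g\mapsto\psi u_g$ is a smooth map into $I^r_c$ for every $\psi\in C_c^\infty(X)$.

\begin{definition}\label{defn-psi}
The kernel of $T$ is \emph{Harish-Chandra Schwartz away from the diagonal} if $g\mapsto(1-\chi)u_g$ is a smooth map into $\HC(X)$. We write $\Psi^r_\HC(X)$ for the Hörmander PSDOs of order $r$ with this property. Equivalently, $T\in\Psi^r_\HC(X)$ if $g\mapsto u_g$ is a smooth map into $I^r(X)$.
\end{definition}

This class contains all properly-supported PSDOs of order $r$. Its equivariant members are the operators considered in \cite{Hans}.

\section{Symbols of Hörmander PSDOs on $G/K$}

We begin with the easier direction, which says that pseudodifferential kernels have transforms satisfying the symbol estimates.

\subsection{The transform of a conormal distribution}

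The following is a form of the standard asymptotic expansion of a PSDO applied to an oscillating function; compare \cite[Lemma 6.3]{HHS}.

\begin{proposition}\label{prop-forward}
Let $u\in I^r_c$.
\begin{enumerate}
\item Suppose that $\psi(x,\lambda,k)$ is a smooth function of $x$ with values in $S^{r'}$, vanishing to order $j$ at $x=o$. Then $\br{u,\psi(\cdot,\lambda,k)\,e_{\lambda,k}}\in S^{r+r'-j}$. In particular, $\widetilde u\in S^r_\sym$.
\item There is an asymptotic expansion $\widetilde u\sim\sum_{j\ge0}F_j$ with $F_j\in S^{r-j}$, where
$$F_0=\sigma_u(\Ad(k)\lambda),\qquad F_j=\sum_{|\beta|-|\delta|=j}c_{\beta\delta}(k)\,\lambda^\delta\,(\partial^\beta\sigma_u)(\Ad(k)\lambda).$$
Each sum is finite, and the smooth functions $c_{\beta\delta}$ do not depend on $u$.
\end{enumerate}
All the estimates are continuous in $u$ and $\psi$.
\end{proposition}

\begin{proof}
For $Y\in\p$ and $0\le t\le1$, put
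$$\bA_t(Y,k)=t^{-1}\bA(k^{-1}\exp(tY)\cdot o),\qquad\Phi_t=(i\lambda+t\rho)(\bA_t).$$
These functions are smooth up to $t=0$. We have $e^{\Phi_1}=e_{\lambda,k}$ and $\Phi_0=i\br{\Ad(k)\lambda,Y}$. Since $\bA$ is a submersion, the $Y$-gradient of $\lambda(\bA_t)$ has length comparable to $|\lambda|$ on compact sets. This holds for every $\lambda\in\ab^*$, regular or not. Lemma \ref{lem-oscillatory} therefore gives $|\br{u,he^{\Phi_t}}|\lesssim\br\lambda^{r-l}$ whenever $h$ vanishes to order $l$ at $o$.

The function $\partial_t^l\bA_t$ and its $k$-derivatives vanish to order $l+1$ at $Y=0$. So, for $D\in U(\kk)$, the derivative $\partial_t^l\partial_\lambda^\gamma D\,e^{\Phi_t}$ is a finite sum of terms $\lambda^\delta h(t,Y,k)e^{\Phi_t}$ in which $h$ vanishes to order at least $|\delta|+l+|\gamma|$. Taking $t=1$ and $l=0$, and using the Leibniz rule, we obtain (1).

It also follows that $\partial_t^l\br{u,e^{\Phi_t}}$ is bounded in $S^{r-l}$ for $0\le t\le1$. Taylor's formula at $t=0$ gives the expansion in (2). The form of $F_j$ comes from the identity $\Phi_t(Y,\lambda)=\Phi_1(tY,\lambda/t)$.
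\end{proof}

\subsection{The complete symbol of an operator}

It is convenient to use the identification $G/M\cong X\times K/M$ given by $gM\mapsto(g\cdot o,\,gMAN)$.

\begin{definition}\label{defn-symbol}
Let $S^r(G\times\ab^*)$ be the space of smooth functions $a$ such that
$$|\partial_\lambda^\gamma a(g;D,\lambda)|\lesssim_{\gamma,D}\br\lambda^{r-|\gamma|}\qquad(D\in U(\g)),$$
locally uniformly in $g$. Its right $M$-invariant elements form $S^r(G/M\times\ab^*)$. Such an element is a \emph{Helgason symbol function} of order $r$ if $F_g(\lambda,k)=a(gk,\lambda)$ is symmetric for every $g\in G$.
\end{definition}

If $T$ is properly-supported, or if $T\in\Psi^r_\HC(X)$, its \emph{complete symbol} is
\begin{equation}\label{eqn-symbol}
a_T(g,\lambda)=\br{u_g,E_{i\lambda+\rho}},\qquad\text{so that}\qquad a_T(gk,\lambda)=\widetilde{u_g}(\lambda,k).
\end{equation}
If $gM$ corresponds to $(x,b)$, then $g\cdot E_{i\lambda+\rho}=e_{\lambda,b}/e_{\lambda,b}(x)$, so this is the function defined in the introduction. Proposition \ref{prop-forward} and Theorem \ref{thm-eguchi} give the following.

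\begin{corollary}\label{cor-forward}
The Helgason-Fourier transform maps $I^r(X)$ continuously into $S^r_\sym$. If $T\in\Psi^r_\HC(X)$, then $a_T$ is a Helgason symbol function of order $r$.
\end{corollary}

\section{Helgason PSDOs on $G/K$}

We now turn to the converse. We first state it and derive its consequences. The proof is in Section \ref{sec-proof}.

\subsection{Definitions and main results}

\begin{definition}
For $a\in S^r(G/M\times\ab^*)$ and $f\in C_c^\infty(X)$, put
$$\Op(a)f(g\cdot o)=\iint a(gk,\lambda)\,\widetilde{(g^{-1}\cdot f)}(-\lambda,k)\,dk\,d\varpi(\lambda).$$
If $a$ is a Helgason symbol function, we call $\Op(a)$ a \emph{Helgason PSDO}.
\end{definition}

The substitution $b=gkMAN$, for which $dk=e_{\lambda,b}(g\cdot o)\,e_{-\lambda,b}(g\cdot o)\,db$, turns this into Zelditch's formula from the introduction. Our main technical result is the following.

\begin{theorem}\label{thm-kernel}
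For every $r\in\R$, the Helgason-Fourier transform is a topological isomorphism of $I^r(X)$ onto $S^r_\sym$.
\end{theorem}

\begin{theorem}\label{thm-bijection}
The map $\Op$ is a bijection from the Helgason symbol functions of order $r$ onto $\Psi^r_\HC(X)$, with inverse $T\mapsto a_T$.
\end{theorem}

\begin{proof}
The operators in $\Psi^r_\HC(X)$ correspond to the smooth maps $g\mapsto u_g\in I^r(X)$ with $u_{gk}=k^{-1}\cdot u_g$. The Helgason symbol functions correspond to the smooth maps $g\mapsto F_g\in S^r_\sym$ with $F_{gk}(\lambda,k')=F_g(\lambda,kk')$. The transform commutes with the action of $K$, so Theorem \ref{thm-kernel} identifies these two spaces of maps. By \eqref{eqn-symbol} and \eqref{eqn-parseval}, the identification is $T\mapsto a_T$ in one direction and $\Op$ in the other.
\end{proof}

\begin{theorem}\label{thm-test}
A properly-supported continuous operator $T$ on $C^\infty(X)$ is a Hörmander PSDO of order $r$ if and only if $a_T\in S^r(G/M\times\ab^*)$.
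\end{theorem}

\begin{proof}
Each $u_g$ has compact support. Hence $\widetilde{u_g}$ is symmetric, and $T=\Op(a_T)$ by \eqref{eqn-parseval}. Now apply Theorem \ref{thm-bijection}.
\end{proof}

\begin{remark}
The estimates in Theorem \ref{thm-kernel} do not involve $g$. Therefore the symbol estimates hold uniformly on $G$ exactly when $u_g$ and all its right derivatives in $g$ are bounded in $I^r(X)$. Also, the symbol of $hTh^{-1}$ is $a_T(h^{-1}g,\lambda)$ for $h\in G$. Let $\Gamma\subset G$ be discrete and torsion-free. Modulo smoothing operators, a PSDO on $\Gamma\backslash X$ lifts to a $\Gamma$-invariant one supported near the diagonal. So it has a canonical complete symbol on $\Gamma\backslash G/M\times\ab^*$, modulo symbols of order $-\infty$, and every $\Gamma$-invariant Helgason symbol function arises in this way.
\end{remark}

\subsection{The symbolic calculus}\label{sec-calculus}

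The pair $(gM,\lambda)$ determines the covector $g\cdot\lambda$ at $g\cdot o$. This map $G/M\times\ab^*\to T^*X$ collapses submanifolds of positive dimension over the walls. The next result shows that the leading part of a Helgason symbol function nevertheless descends to a smooth symbol on $T^*X$.

\begin{corollary}
Let $a$ be a Helgason symbol function of order $r$, and let $\sigma$ be a principal symbol of $\Op(a)$. Then $a(g,\lambda)-\sigma(g\cdot\lambda)$ has order $r-1$. Moreover, $\Op(a)$ is classical if and only if $a$ has an asymptotic expansion in functions homogeneous in $\lambda$ of degrees $r,r-1,\dots$
\end{corollary}

\begin{proof}
The first assertion and the ``only if'' part follow from Theorem \ref{thm-bijection} and Proposition \ref{prop-forward}(2). Conversely, let $a$ have such an expansion, with leading term $a_0$. The functions $t^{-r}\sigma(t\xi)$, for $t\ge1$, are bounded in $C^\infty(T^*X\setminus0)$. Every covector has the form $g\cdot\lambda$, and at such a point these functions converge to $a_0(g,\lambda)$. So their limit $\sigma_0$ is smooth and homogeneous. Let $T_0$ be a properly-supported classical PSDO with principal symbol $\sigma_0$. Then $a-a_{T_0}$ is a Helgason symbol function of order $r-1$ with a homogeneous expansion, and $\Op(a)-T_0$ has order $r-1$ by Theorem \ref{thm-bijection}. Repeating the argument proves that $\Op(a)$ is classical.
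\end{proof}

A function is \emph{$G$-finite} if its translates span a finite-dimensional space. Let $Y_1,\dots,Y_n$ be a basis of $\p$. Taking adjoints with respect to the inner product $-\br{\cdot,\theta\,\cdot}$ on $\g$, put
\begin{equation}\label{eqn-q}
\begin{aligned}
q_0(g\cdot o)&=\Tr\big(\Ad(g)\Ad(g)^*\big)-\dim\g,\\
q_i(g\cdot o)&=\Tr\big(\ad(Y_i)\Ad(g)\Ad(g)^*\big)\qquad(1\le i\le n).
\end{aligned}
\end{equation}
These functions are $G$-finite and vanish at $o$. Since $dq_i=2\br{Y_i,\cdot}$ at $o$, the functions $q=(q_1,\dots,q_n)$ are coordinates near $o$. Identify $X$ with the group $NA$, and let $D_\gamma\in U(\n\oplus\ab)$ be the left-invariant operator that agrees with $\partial_q^\gamma/\gamma!$ at the identity.

For a properly-supported PSDO of order $r$ with symbol $a$, define
$$\triangle^\gamma a(g,\lambda)=\br{u_g,q^\gamma E_{i\lambda+\rho}}.$$
This is a symbol of order $r-|\gamma|$, by Proposition \ref{prop-forward}. It can be computed from $a$ alone. By Lemma \ref{lem-product} below, it is a fixed finite combination, with coefficients rational in $\lambda$, of the functions $a(g;D,\lambda-i\nu)$ with $D\in U(\kk)$ and $\nu\in\ab^*$.

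\begin{corollary}
If $T_1$ and $T_2$ are properly-supported PSDOs of orders $r_1$ and $r_2$, with symbols $a_1$ and $a_2$, then for every $j$
$$a_{T_1T_2}(g,\lambda)-\sum_{|\gamma|<j}\triangle^\gamma a_1(g,\lambda)\;a_2(g;D_\gamma,\lambda)\ \in\ S^{r_1+r_2-j}(G\times\ab^*).$$
\end{corollary}

\begin{proof}
Write $E=E_{i\lambda+\rho}$. For $s\in NA$ we have $g\cdot E=E(s\cdot o)\,(gs)\cdot E$, and so
$$T_2(g\cdot E)(gs\cdot o)=a_2(gs,\lambda)\,E(s\cdot o).$$
Hence $a_{T_1T_2}(g,\lambda)$ is the value of the kernel $u_g$ of $T_1$ on the function $s\cdot o\mapsto a_2(gs,\lambda)E(s\cdot o)$. Expand $a_2(gs,\lambda)$ at $s=e$ in the coordinates $q$, and apply Proposition \ref{prop-forward}(1) to the remainder and its derivatives in $g$.
\end{proof}

\subsection{The role of the symmetry condition}

The next theorem shows that the symmetry condition matters only at the walls, and that it cannot be omitted there. Part (1) recovers the rank-one picture of \cite{Zelditch,Schroder}.

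\begin{theorem}\label{thm-walls}
\leavevmode
\begin{enumerate}
\item Let $C\subset\ab^*$ be a closed cone such that $C\setminus\{0\}$ lies in an open Weyl chamber. If $a\in S^r(G/M\times\ab^*)$ vanishes for all $\lambda\notin C$ with $|\lambda|\ge1$, then $\Op(a)\in\Psi^r_\HC(X)$. In particular, if $\dim\ab=1$, then $\Op(a)\in\Psi^r_\HC(X)$ for every $a\in S^r(G/M\times\ab^*)$.
\item Suppose that $\dim\ab\ge2$. Let $\eta\in C^\infty(G)$ be right $N_K(\ab)$-invariant and not constant on $K$, and put $a(g,\lambda)=\eta(g)$. Then $\Op(a)$ is not a Hörmander PSDO of order $0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The kernel family of $\Op(a)$ is given by
\begin{equation}\label{eqn-poisson-form}
\br{u_g,f}=\int_{\ab^*}\br{\Po_\lambda F_g(\lambda),f}\,d\varpi(\lambda).
\end{equation}
Suppose first that $a$ has order $-\infty$. By \eqref{eqn-intertwine}, we may replace $F_g(\lambda)$ by $|W|^{-1}\sum_wJ_w(w^{-1}\lambda)F_g(w^{-1}\lambda)$ without changing \eqref{eqn-poisson-form}. The new family is symmetric. It has order $-\infty$, by Lemma \ref{lem-intertwiners} and Cauchy's estimates for $J_w$ in a thin tube. So Theorem \ref{thm-bijection} applies.

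We may therefore assume that $a$ is supported in $C_1=C\cap\{|\lambda|\ge1\}$. Choose a symbol $\zeta(\lambda)$ of order $0$ with $\sum_w\zeta(w\lambda)=1$, equal to $1$ on $C_1$ and to $0$ on $wC_1$ for $w\ne1$. Polar coordinates are non-degenerate over $C_1$, so $\sigma(g\cdot\lambda)=a(g,\lambda)$, for $\lambda$ in the closed chamber containing $C$, defines a symbol on $T^*X$. Let $T_0$ be a properly-supported PSDO with $\sigma_{u_g}(\xi)=\sigma(g\cdot\xi)$ modulo order $-\infty$. By Proposition \ref{prop-forward}(2), $a-\zeta a_{T_0}$ is, modulo order $-\infty$, a symbol of order $r-1$ supported in $C_1$. Iteration and asymptotic summation give a properly-supported PSDO $T$ such that $a-\zeta a_T$ has order $-\infty$. Finally, $\Op(\zeta a_T)=T/|W|$ by \eqref{eqn-symmetry} and \eqref{eqn-poisson-form}.

(2) Let $u=u_e$ be the kernel of $\Op(a)$ at the identity, and let $\psi\in C_c^\infty(\p\setminus\{0\})$. For $t\ge1$, let $f_t\in C_c^\infty(X)$ be $\chi$ times the distribution with Euclidean transform $\psi(\xi/t)$. For every $s\in\R$, the family $t^sf_t$ is bounded in $I^s_c$. Proposition \ref{prop-forward} gives
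$$\widetilde{f_t}(\lambda,k)=\psi(\Ad(k)\lambda/t)+O(t^{-s}\br\lambda^{s-1}).$$
We use this with $s=0$ for $|\lambda|\le t$ and with $s=-n$ for $|\lambda|>t$. By Stirling's formula, $t^{\dim\ab-n}|\cfunc(t\lambda)|^{-2}$ converges to a positive multiple of $\prod_\alpha|\br{\alpha,\lambda}|^{m_\alpha}$, which is the Jacobian of polar coordinates on $\p$. Hence
$$t^{-n}\br{u,f_t}\longrightarrow c\int_\p\eta^\flat(\xi)\,\psi(-\xi)\,d\xi,$$
where $c>0$ and $\eta^\flat(\Ad(k)\lambda)=\eta(k)$ for regular $\lambda$.

If $\chi u$ belonged to $I_c^0$, we would also have
$$t^{-n}\br{u,f_t}=(2\pi)^{-n}\int_\p\sigma_{\chi u}(t\xi)\,\psi(-\xi)\,d\xi+o(1).$$
By the Arzelà-Ascoli theorem, $\eta^\flat$ would then extend continuously to $\p\setminus\{0\}$. So $\eta|_K$ would be right invariant under $Z_K(\lambda)$ for every $\lambda\ne0$. Since $\dim\ab\ge2$, each root is orthogonal to some $\lambda\ne0$, and so the Lie algebras of these centralizers span $\kk$. Then $\eta$ is constant on $K$, a contradiction.
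\end{proof}

\subsection{Proof of Theorem \ref{thm-kernel}}\label{sec-proof}

The proof has eight steps. Steps 2 and 4 are written for vector bundles, which requires no extra argument and will be used in Section \ref{sec-bundles}.

\medskip
\textbf{Step 1: (Reduction to an a priori estimate)} The transform $I^r(X)\to S^r_\sym$ is continuous by Corollary \ref{cor-forward} and injective by \eqref{eqn-parseval}. It is enough to prove the following statement.
\begin{equation}\label{eqn-apriori}
\parbox{0.8\textwidth}{For $u\in\HC(X)$, every seminorm of $u$ in $I^r(X)$ is bounded by a continuous seminorm of $\widetilde u$ in $S^r$.}
\end{equation}
Indeed, let $F\in S^r_\sym$, and let $\psi\in C_c^\infty(\ab^*)$ be radial and equal to $1$ near $0$. The functions $\psi(\varepsilon\lambda)F(\lambda,k)$ belong to $S^{-\infty}_\sym$, so they are the transforms of functions $u_\varepsilon\in\HC(X)$. As $\varepsilon\to0$ they stay bounded in $S^r$ and converge to $F$ in $S^{r+1}$. By \eqref{eqn-apriori} for the orders $r$ and $r+1$, the $u_\varepsilon$ are bounded in $I^r(X)$ and converge in $I^{r+1}(X)$. The limit has transform $F$ and satisfies the same bounds in $I^r(X)$.

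\medskip
\textbf{Step 2: (Products with plane waves)} Let $(\tau,V)$ be a finite-dimensional representation of $K$. A section of the associated bundle is a function $f:G\to V$ with $f(gk)=\tau(k)^{-1}f(g)$. For $v\in V$, define
$$E^v_\mu(n'e^Hk)=e^{\mu(H)}\tau(k)^{-1}v\qquad(n'\in N,\ H\in\ab,\ k\in K).$$
We say that a section $f$ has \emph{weight} $\mu$ if $f(e^Hg)=e^{\mu(H)}f(g)$. An $N$-invariant section $f$ of weight $\mu$ equals $E_\mu^{f(e)}$. Every $G$-finite section is a finite sum of $G$-finite sections of real weights.

Call a rational function of $\mu$ \emph{admissible} if its denominator is a product of factors $\br{\mu,\xi}+z$, with $\xi\in\ab^*\setminus\{0\}$ real and $z\in\C$. Its \emph{degree} is the degree of its numerator minus that of its denominator.

\begin{lemma}\label{lem-product}
Let $q$ be a $G$-finite section of weight $\nu$. Then, for $\mu$ outside finitely many hyperplanes,
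\begin{equation}\label{eqn-product}
q\,E_\mu=E^{q(e)}_{\mu+\nu}+\sum_jr_j(\mu)\,D_j\cdot E^{v_j}_{\mu+\nu_j}.
\end{equation}
Here the sum is finite, $D_j\in U(\kk)$, $v_j\in V$, $\nu_j\in\ab^*$, and each $r_j$ is admissible of degree at most $-1$.
\end{lemma}

\begin{proof}
Fix a finite-dimensional $G$-invariant space containing $q$. We argue by induction on $\br{\nu,\rho}$ over its weights, and prove in addition that $\br{\nu_j,\rho}\le\br{\nu,\rho}$.

Let $X_i$ be an orthonormal basis of $\n$ consisting of root vectors, and put $Z_i=X_i+\theta X_i\in\kk$. Let $H_i$ be an orthonormal basis of $\ab$, and let $H_\rho\in\ab$ correspond to $\rho$. The Casimir element of $\g$ is
$$\Omega=\Omega_\m+\sum_iH_i^2+2H_\rho+2\sum_i(X_i-Z_i)X_i .$$
The Casimir element $\Omega_\m$ of $\m$ commutes with $\ab$, and it is diagonalizable because $M$ is compact. So we may assume that $\Omega_\m\cdot q=\kappa q$. Put $\omega(\mu)=\br{\mu,\mu-2\rho}$. Since $E_\mu$ is $MN$-invariant,
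\begin{equation}\label{eqn-casimir}
\big(\Omega-\omega(\mu+\nu)-\kappa\big)\cdot(qE_\mu)=2\sum_i(X_i^2\cdot q)E_\mu-2\sum_iZ_i\cdot\big((X_i\cdot q)E_\mu\big).
\end{equation}
Similarly, if $\tau(\Omega_\m)v=\kappa'v$, then $\Omega$ acts on $U(\g)\cdot E^v_{\mu}$ by the scalar $\omega(\mu)+\kappa'$.

A root vector for $\alpha$ lowers weights by $\alpha$. By induction, the right-hand side of \eqref{eqn-casimir} is therefore a sum, possibly empty, of terms $s_j(\mu)D_j\cdot E^{v_j}_{\mu+\nu_j}$. In these terms $D_j\in U(\kk)$, the function $s_j$ is admissible of degree at most $0$, and $\br{\nu_j,\rho}<\br{\nu,\rho}$. We may take $v_j$ to be an eigenvector of $\tau(\Omega_\m)$, with eigenvalue $\kappa_j$. Since $\nu_j\ne\nu$, the function
$$\ell_j(\mu)=\omega(\mu+\nu_j)+\kappa_j-\omega(\mu+\nu)-\kappa=2\br{\mu,\nu_j-\nu}+\text{constant}$$
has degree exactly $1$. Put
$$h=\sum_j\frac{s_j(\mu)}{\ell_j(\mu)}\,D_j\cdot E^{v_j}_{\mu+\nu_j},\qquad f=qE_\mu-h .$$
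Then $\Omega\cdot f=(\omega(\mu+\nu)+\kappa)f$.

For $Y\in\n$ and $H\in\ab$, consider the sections
$$Y\cdot f=(Y\cdot q)E_\mu-Y\cdot h,\qquad\big(H+(\mu+\nu)(H)\big)\cdot f=-\big(H+(\mu+\nu)(H)\big)\cdot h .$$
Since $\Omega$ is central, both lie in the same eigenspace of $\Omega$ as $f$. On the other hand, by induction, the right-hand sides are finite sums of eigenvectors with eigenvalues $\omega(\mu+\nu')+\kappa'$, where $\nu'\ne\nu$. Outside finitely many hyperplanes these differ from the eigenvalue of $f$, so both sections vanish.

Thus $f$ is $N$-invariant of weight $\mu+\nu$, that is, $f=E_{\mu+\nu}^{f(e)}$. Finally,
$$f(e)=q(e)-\sum_j\frac{s_j(\mu)}{\ell_j(\mu)}\,\tau(D_j)v_j ,$$
so $qE_\mu=f+h$ has the form \eqref{eqn-product}.
\end{proof}

\begin{example}
On the upper half-plane the plane waves are $y^s$, and $\kk$ is spanned by the vector field $Z=(1+x^2-y^2)\partial_x+2xy\,\partial_y$. Two instances of \eqref{eqn-product} are
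$$\frac xy\,y^s=\frac{Zy^{s-1}}{2(s-1)},\qquad\frac{x^2+y^2}y\,y^s=y^{s+1}+\frac1{2s-1}\Big(y^{s+1}-y^{s-1}+\frac{Z^2y^{s-1}}{2(s-1)}\Big).$$
Poles occur both on and off the unitary axis $\operatorname{Re}s=1/2$.
\end{example}

\textbf{Step 3: (Division)} In higher rank, a rational function of degree $-1$ need not be a symbol of order $-1$, even if it has no real pole; an example is $(\lambda_1+i)^{-1}$. The gain of one order is restored when the numerator vanishes on the complex polar hyperplane.

\begin{lemma}\label{lem-division}
Let $\ell(\lambda)=\br{\lambda,\xi}-z$, where $\xi\in\ab^*$ is a unit vector and $z\in\C$. If $F\in S^r_{L+|z|}$ vanishes where $\ell=0$, then $F/\ell\in S_L^{r-1}$, with seminorms bounded by those of $F$.
\end{lemma}

\begin{proof}
Where $|\ell(\lambda)|\ge\br\lambda/2$, use the Leibniz rule. Elsewhere, differentiate the formula
$$\frac{F(\lambda,k)}{\ell(\lambda)}=\int_0^1(\partial_\xi F)\big(\lambda-t\ell(\lambda)\xi,\,k\big)\,dt .$$
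The point $\lambda-t\ell(\lambda)\xi$ depends affinely on $\lambda$, lies in the tube of width $L+|z|$, and satisfies $\br{\lambda-t\ell(\lambda)\xi}\asymp\br\lambda$.
\end{proof}

\textbf{Step 4: (Multiplication lowers the order)} For a linear functional $u$ on sections, define $\widetilde u(\lambda,k)\in V^*$ by $\widetilde u(\lambda,k)v=\br{u,k\cdot E^v_{i\lambda+\rho}}$. For a section $q$, let $qu$ be the scalar distribution $f\mapsto\br{u,fq}$.

\begin{proposition}\label{prop-lowering}
Let $q$ be a $G$-finite section, and let $L>0$. There are $L'>0$ and $p\in(0,2]$ with the following property. Suppose that $u$ is a compactly supported distribution, or that $\tau$ is trivial and $u\in\HC^p(X)$. If $\widetilde u\in S^r_{L'}$, then $\widetilde{qu}\in S^r_L$. If moreover $q(e)=0$, then $\widetilde{qu}\in S_L^{r-1}$. In both cases, the seminorms of $\widetilde{qu}$ are bounded by those of $\widetilde u$, with constants independent of $u$.
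\end{proposition}

\begin{proof}
Write $k^{-1}\cdot q=\sum_lc_l(k)q^{(l)}$, where the $c_l$ are smooth and $q^{(l)}$ is $G$-finite of weight $\nu_l$. Apply Lemma \ref{lem-product} to each $q^{(l)}$ with $\mu=i\lambda+\rho$, translate by $k$, and pair with $u$. This gives
\begin{equation}\label{eqn-difference}
\begin{split}
\widetilde{qu}(\lambda,k)={}&\sum_lc_l(k)\,\widetilde u(\lambda-i\nu_l,k)\,q^{(l)}(e)\\
&+\sum_{l,j}c_l(k)\,r_{lj}(i\lambda+\rho)\,\widetilde u(\lambda-i\nu_{lj},k;D_{lj})\,v_{lj}.
\end{split}
\end{equation}
Only finitely many families of functions of exponential growth have been paired with $u$. So, on any given tube, all the integrals converge absolutely and are holomorphic in $\lambda$ once $p$ is small enough.

The first sum is a symbol of order $r$ on a tube whose width is $L'$ minus a constant. If $q(e)=0$, then $\sum_lc_l(k)q^{(l)}(e)=q(k)=0$. In that case we can replace $\widetilde u(\lambda-i\nu_l,k)$ by $\widetilde u(\lambda-i\nu_l,k)-\widetilde u(\lambda,k)$, which has order $r-1$.

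Put the second sum over a common denominator. It becomes $F/(\ell_1\cdots\ell_d)$, where the $\ell_i$ are as in Lemma \ref{lem-division} and $F$ is a holomorphic symbol of order $r+d-1$. This quotient is holomorphic, because the other two terms of \eqref{eqn-difference} are. So we may apply Lemma \ref{lem-division} $d$ times, and the second sum has order $r-1$. The total loss of width depends only on $q$.
\end{proof}

\textbf{Step 5: (Making a symmetric symbol holomorphic)} From now on $\tau$ is trivial. Proposition \ref{prop-lowering} needs estimates on a wide tube, whereas \eqref{eqn-apriori} allows only estimates for real $\lambda$. The next result closes this gap.

\begin{proposition}\label{prop-holomorphic}
For each $L>0$ there is a linear map $F\mapsto F^\sharp$, independent of $r$, that sends $S^r_\sym$ continuously into the symmetric elements of $S^r_L$, and for which $F\mapsto F-F^\sharp$ is continuous from $S^r_\sym$ to $S^{-\infty}_\sym$.
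\end{proposition}

\begin{proof}
Write $F(\lambda,k)=\int_\ab\check F(H,k)e^{i\lambda(H)}dH$ in the sense of distributions. Choose $\beta\in C_c^\infty(\ab)$ equal to $1$ near $0$, and put
\begin{equation}\label{eqn-natural}
F^\natural(\lambda,k)=\int_\ab\beta(H)\,\check F(H,k)\,e^{i\lambda(H)}\,dH .
\end{equation}
This function is entire. On each plane $\Im\lambda=\eta$ it is the convolution of $F$ with a Schwartz function depending continuously on $\eta$, so it is a symbol of order $r$ on every tube. The inverse Fourier transform of a symbol is Schwartz away from the origin, so $F-F^\natural\in S^{-\infty}$. However, $F^\natural$ need not be symmetric.

Let $P$ be the polynomial of Lemma \ref{lem-intertwiners} for the width $4L$. It has no zero whose imaginary part lies in the closed negative chamber, and every $W$-orbit in $\ab_\C^*$ contains a point with such an imaginary part. Hence the polynomials $P(w\lambda)$, $w\in W$, have no common zero. By the Nullstellensatz, $\sum_wh_w(\lambda)P(w\lambda)=1$ for some polynomials $h_w$. Put
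$$\Theta(\lambda)=\frac{P(\lambda)}{|W|}\sum_wh_w(w^{-1}\lambda),\qquad\text{so that}\qquad\sum_w\Theta(w\lambda)=1 .$$
For a function $F'$ on $\ab^*\times K/M$, define
$$(\Pi F')(\lambda)=\sum_{w\in W}\Theta(w^{-1}\lambda)\,J_w(w^{-1}\lambda)\,F'(w^{-1}\lambda).$$
By \eqref{eqn-intertwine},
$$\Po_\lambda(\Pi F')(\lambda)=\sum_w\Theta(w\lambda)\,\Po_{w\lambda}F'(w\lambda).$$
So $\Pi F'$ is always symmetric, and $\Pi F'=F'$ if $F'$ is symmetric. We set $F^\sharp=\Pi F^\natural$.

It remains to show that $Q=F^\sharp-F^\natural$ belongs to $S_L^{-\infty}$. Since $P$ divides $\Theta$, the function $Q$ is holomorphic for $|\Im\lambda|<4L$. On that tube, $Q$ and its $k$-derivatives are $O(\br\lambda^{d'})$ for a fixed $d'$. For real $\lambda$, the identity $\Pi F=F$ gives
$$Q=\Pi(F^\natural-F)-(F^\natural-F),$$
so $Q$ and its $k$-derivatives decrease rapidly on $\ab^*$.

Let $\xi,\eta\in\ab^*$ with $|\eta|<2L$. Apply the three lines theorem to
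$$z\longmapsto e^{-z^2}\,Q(\xi+2z\eta,k;D),\qquad0\le\Im z\le1 .$$
This function is $O(\br\xi^{-j})$ on the lower edge for every $j$, and $O(\br\xi^{d'})$ on the upper edge. At $z=i/2$ we obtain $Q(\xi+i\eta,k;D)=O(\br\xi^{(d'-j)/2})$. Cauchy's estimates now give $Q\in S^{-\infty}_L$. Each bound used only finitely many seminorms of $F$ in $S^r$.
\end{proof}

\textbf{Step 6: (Sobolev estimates)} We now prove \eqref{eqn-apriori}. Let $u\in\HC(X)$ and $F=\widetilde u$. In the remaining steps, ``bounded'' and $\lesssim$ refer to bounds by a continuous seminorm of $F$ in $S^r$.

Fix an integer $j$, and apply Proposition \ref{prop-holomorphic} with a large $L$. Since $F\in S_\sym^{-\infty}$, we have $F^\sharp\in S_L^{-\infty}$. By Theorem \ref{thm-eguchi}, $F^\sharp$ is the transform of a function $u^\sharp\in\HC^p(X)$, where $p$ can be made as small as we like by increasing $L$. The same theorem shows that
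\begin{equation}\label{eqn-remainder}
u-u^\sharp\ \text{ is bounded in }\HC(X).
\end{equation}

All derivatives of the functions \eqref{eqn-q} grow at most at one fixed exponential rate. So, for any given $p'$, multiplication by these functions maps $\HC^p(X)$ into $\HC^{p'}(X)$ when $p$ is small enough. We can therefore choose $L$, depending only on $j$, so that Proposition \ref{prop-lowering} applies $j$ times in succession. Let $v$ be the product of $u^\sharp$ with $l\le j$ of the functions $q_0,\dots,q_n$. Then $v\in\HC(X)$, and $\widetilde v$ is bounded in $S^{r-l}$.

Decompose $v=\sum_Rv_R$, for $R=1,2,4,\dots$, by a radial partition of unity subordinate to the sets $\br\lambda\asymp R$. The Plancherel formula gives
\begin{equation}\label{eqn-sobolev}
\|(1-\Delta)^{s/2}v_R\|_{L^2(X)}\lesssim_sR^{\,s+r-l+n/2}\qquad(s\in\R),
\end{equation}
where $\Delta$ is the Laplace-Beltrami operator.

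\medskip
\textbf{Step 7: (Estimates near the origin)} Take the cut-off $\chi$ with support in the domain of the coordinates $q=(q_1,\dots,q_n)$. Let $\sigma^\sharp$ be the Euclidean Fourier transform of $\chi u^\sharp$ in these coordinates. For $|\gamma|\le j$, the derivative $\partial^\gamma\sigma^\sharp$ is a constant multiple of the transform of $\chi v$, with $v=q^\gamma u^\sharp$.

For every even integer $s$, elliptic regularity and duality bound the $H^s(\R^n)$-norm of $\chi v_R$ by the left-hand side of \eqref{eqn-sobolev}. So, on the set $\br\xi\asymp R'$, the transform of $\chi v_R$ has $L^2$-norm $\lesssim_s(R/R')^sR^{r-|\gamma|+n/2}$. Take $s$ large and positive for $R\le R'$, and large and negative for $R>R'$. Summing over $R$, we obtain
$$\|\partial^\gamma\sigma^\sharp\|_{L^2(\br\xi\asymp R')}\lesssim(R')^{r-|\gamma|+n/2}\qquad(|\gamma|\le j).$$
The Sobolev inequality on the rescaled annuli gives $|\partial^\gamma\sigma^\sharp(\xi)|\lesssim\br\xi^{r-|\gamma|}$ for $|\gamma|\le j-n$. By \eqref{eqn-remainder}, the transform of $\chi u$ satisfies the same estimates. That transform does not depend on $j$, and $j$ is arbitrary. Hence $\chi u$ is bounded in $I_c^r$.

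\medskip
\textbf{Step 8: (Estimates away from the origin)} Now take $v=q_0^ju^\sharp$. By \eqref{eqn-sobolev} and the Sobolev inequality on unit balls, $|v(g;D)|\lesssim1$ for $\deg D<j-r-n$. The function $q_0$ is $K$-invariant, and
$$q_0(e^H\cdot o)=4\sum_{\alpha\in\Sigma^+}m_\alpha\sinh^2\alpha(H).$$
So on the support of $1-\chi$ it is at least a constant times $e^{c|g|}$, with $c>0$, and its right derivatives there are $O(q_0)$. A left derivative of order $d$ is a combination of right derivatives with coefficients $O(e^{Cd|g|})$. Since $(1-\chi)u^\sharp=(1-\chi)q_0^{-j}v$, we conclude that
$$\big|\big((1-\chi)u^\sharp\big)(D_1;g;D_2)\big|\lesssim e^{(C\deg D_1-cj)|g|}$$
whenever $\deg D_1+\deg D_2<j-r-n$. The constants $c$ and $C$ do not depend on $j$. Thus any given seminorm of $(1-\chi)u^\sharp$ in $\HC(X)$ is bounded if $j$ is large enough. By \eqref{eqn-remainder}, every seminorm of $(1-\chi)u$ in $\HC(X)$ is bounded. Together with Step 7, this proves \eqref{eqn-apriori} and Theorem \ref{thm-kernel}. \qed

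\subsection{Operators on homogeneous vector bundles}\label{sec-bundles}

Let $T$ be a properly-supported continuous operator between the smooth sections of the bundles associated to representations $V_1$ and $V_2$ of $K$. Its complete symbol is the $\operatorname{Hom}(V_1,V_2)$-valued function
$$a_T(g,\lambda)v=\big(T(g\cdot E^v_{i\lambda+\rho})\big)(g).$$

\begin{theorem}\label{thm-bundles}
Suppose that $G$ is linear. Then $T$ is a Hörmander PSDO of order $r$ if and only if the entries of $a_T$ belong to $S^r(G\times\ab^*)$.
\end{theorem}

\begin{proof}
Let $u_g$ be a component of the $V_2$-valued functional $f\mapsto(T(g\cdot f))(g)$. It has compact support, locally uniformly in $g$, and $\widetilde{u_g}(\lambda,k)$ is the corresponding row of $a_T(gk,\lambda)$. Since $k\cdot E^v_{i\lambda+\rho}=e_{\lambda,k}\,(k\cdot E_0^v)$, the estimates are necessary by Proposition \ref{prop-forward}(1).

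Conversely, assume the estimates. By the support condition, $\widetilde{u_g}$ is unchanged by the operation \eqref{eqn-natural} if $\beta=1$ on a large enough ball. So the estimates hold on every tube. Let $q$ be a $G$-finite section of the first bundle. Proposition \ref{prop-lowering}, applied to $u_g$ and its derivatives in $g$, shows that $g\mapsto\widetilde{qu_g}$ is a smooth map into $S^r_\sym$. By Theorem \ref{thm-kernel} and \eqref{eqn-parseval}, $g\mapsto qu_g$ is a smooth map into $I^r(X)$.

Since $G$ is linear, there is a $K$-equivariant surjection $\operatorname{pr}:U\to V_1$ from a finite-dimensional representation $U$ of $G$. As $y$ runs through a basis of $U$, the $G$-finite sections $g\mapsto\operatorname{pr}(g^{-1}y)$ span every fiber. Every smooth section is thus a combination of them with smooth coefficients. So the entries of $u_g$ in any smooth frame are smooth families in $I^r_c$, and $T$ is a Hörmander PSDO of order $r$.
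\end{proof}

\end{document}
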